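\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\hyp}[1]{\textup{\textbf{(#1)}}}
\allowdisplaybreaks

\title{Uniqueness and Non-uniqueness for Semilinear Heat Equations in $L^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For non-decreasing $f$, an integral condition characterises the local solvability of $u_t=\Delta u+f(u)$ for all non-negative data in $L^1(\R^n)$. Uniqueness has been known under a stronger integral condition on the Lipschitz modulus $L$ of $f$ (Laister and Sier\.z\k{e}ga (2020)). We show that the second condition is not necessary for uniqueness and that the first is not sufficient, even for bounded smooth $f$. Subject to the existence condition, the bound $L(s)=O(s^{2/n})$ gives well-posedness for non-negative data in every dimension, and for all data when $n\le2$. No weaker bound on $L$ does so. For sign-changing data and $n\ge3$ the threshold is different: the bound $L(s)=O(s^{2/n}(\log s)^{-\gamma})$ guarantees uniqueness if and only if $\gamma\ge1-2/n$. The uniqueness results extend to non-monotone $f$ and hold among all integral solutions with integrable source.
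\end{abstract}

\section{Introduction}

This paper is concerned with the uniqueness of solutions of the Cauchy problem
\begin{equation}\label{eq}
u_t=\Delta u+f(u),\qquad u(0)=\phi\in L^1(\R^n).
\end{equation}
Throughout, $f\colon\R\to\R$ is locally Lipschitz continuous with $f(0)=0$, and $p_F=1+2/n$. The sizes of $f$ and of its derivative are measured by
\[
\ell(s)=\sup_{0<|a|\le s}\left|\frac{f(a)}{a}\right|,\qquad
L(s)=\sup_{\substack{|a|,|a'|\le s\\ a\ne a'}}\left|\frac{f(a)-f(a')}{a-a'}\right|.
\]

For source terms of power type the theory is classical. If $L(s)=O(s^{p-1})$ with $p<p_F$, then \eqref{eq} has a local solution \cite{W80}, which is unique among solutions that are classical for $t>0$ and continuous in $L^1$ \cite{BC}. For $f(u)=|u|^{p_F-1}u$ both properties break down. Some non-negative data admit no non-negative solution \cite{CZ,LRSV} (see \cite{Miy,MS} for the sharp integrability of the data), and Torebek \cite{T} has recently constructed a positive solution issuing from zero.

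For general non-decreasing $f$, Laister, Robinson, Sier\.z\k{e}ga and Vidal-L\'opez \cite{LRSV} showed that local existence for all non-negative integrable data is governed exactly by the condition
\[
\hyp{I1}\qquad \int_1^\infty s^{-p_F}\ell(s)\dd s<\infty .
\]
Laister and Sier\.z\k{e}ga \cite{LS}, whose work is the closest to this one, extended the existence result to data of either sign. They obtained uniqueness, continuous dependence and comparison under the stronger condition
\[
\hyp{I2}\qquad \int_1^\infty s^{-p_F}L(s)\dd s<\infty .
\]
They also showed that the two conditions agree when $f$ is odd and is convex on $(0,\infty)$, and asked whether \hyp{I2} is necessary for well-posedness. An Orlicz space theory, again based on an integral of the Lipschitz modulus, was developed in \cite{FHL}. To our knowledge \hyp{I2} has remained the best general criterion in $L^1$. Two questions arise:
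\begin{itemize}
\item[(A)] does the existence condition \hyp{I1} already imply uniqueness?
\item[(B)] if not, what is the weakest bound on $L$ that has to be added to it?
\end{itemize}

The answer to (A) is negative in every dimension. Theorem~\ref{thm:non} provides a bounded, smooth, non-decreasing $f$ and a non-negative $\phi$, belonging to $L^q$ for every $q<\infty$, for which \eqref{eq} has two positive classical solutions. The earlier examples of non-uniqueness with locally Lipschitz sources known to us, such as \cite{HW,HM,NS,T}, involve growth at least as fast as $u^{p_F}$.

Concerning (B), Theorem~\ref{thm:unique} shows that for non-negative data, and for all data if $n\le 2$, it is enough to add
\begin{equation}\label{crit}
L(s)=O(s^{2/n})\quad\text{as } s\to\infty .
\end{equation}
Thus the function $s^{-2/n}L(s)$, which \hyp{I2} requires to be integrable against $\mathrm{d}s/s$, need only be bounded. This settles (B) in these cases, because every non-decreasing majorant which violates \eqref{crit} admits a counterexample (Theorem~\ref{thm:non}). When $n\ge3$, cancellation in the data creates a new instability, and \eqref{eq} can be well-posed for non-negative data but not for data of either sign (Theorem~\ref{thm:signed}). On the scale $L(s)=O(s^{2/n}(\log s)^{-\gamma})$, where \hyp{I2} corresponds to $\gamma>1$, the exact range of uniqueness for such data is $\gamma\ge1-2/n$. These conclusions are collected in Corollary~\ref{cor:sharp}.

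The proofs in \cite{BC,LS} bound the coefficient $(f(u)-f(v))/(u-v)$ by a spatial norm at each fixed time. We instead average it in time along the parabolas $t\mapsto x+\sqrt t\,z$. Along most of these a solution crosses each high level transversally, and so spends little time on a thin set where $f'$ is large. Transversality plays a similar role for discontinuous ordinary differential equations \cite{Bre}. The outcome is a bound in a parabolic Kato class (cf.\ \cite{Z}), which we exploit by Khas'minskii's argument \cite{Kh} and, at the logarithmic end-point, by an argument in the style of Yudovich \cite{Y}. In the counterexamples transversality fails at infinitely many levels. For non-negative data the building block is the instability of a solution touching the threshold of a Heaviside source, known from the work of Gianni and Hulshof \cite{GH}. We smooth the step and couple infinitely many copies so that each one sets off the next.

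\section{Well-Posedness in $L^1$}

\subsection{Preliminaries}

Let $G(x,t)=(4\pi t)^{-n/2}e^{-|x|^2/4t}$ and $S(t)\phi=G(\cdot,t)*\phi$. We write $S\phi$ for the function $(x,t)\mapsto S(t)\phi(x)$, and set $Q_T=\R^n\times(0,T)$, $B_R=\{|x|<R\}$, $\phi_\pm=\max\{\pm\phi,0\}$ and
\[
\D H(t)=\int_0^tS(t-s)H(s)\dd s .
\]
The cone of non-negative functions in $L^1=L^1(\R^n)$ is $L^1_+$. We use freely the existence, uniqueness and comparison theory for bounded solutions, and the interior estimates for the heat operator \cite{Lie,QS}.

\begin{definition}
(i) A \emph{classical $L^1$-solution} on $[0,T)$ is a function in $C([0,T),L^1)\cap L^\infty_{\rm loc}((0,T),L^\infty)$ which satisfies the equation classically in $Q_T$ and equals $\phi$ at $t=0$.

(ii) An \emph{integral solution} on $Q_T$ is a measurable function with $u=S\phi+\D f(u)$ a.e.\ in $Q_T$.

(iii) Problem \eqref{eq} is \emph{well-posed in $L^1$} if every $\phi\in L^1$ has a local classical $L^1$-solution and any two such solutions agree on their common interval. \emph{Well-posedness in $L^1_+$} is defined likewise, with non-negative data and solutions.
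\end{definition}

Put $\mu(s)=s^{-2/n}L(s)$ for $s\ge1$ and, if $n\ge3$, $r=n/(n-2)$. Besides \hyp{I1} and \hyp{I2} we use the following hypotheses.
\begin{itemize}
\item[\hyp{M}] $f$ is non-decreasing.
\item[\hyp{V}] $\displaystyle\int_{|s|>1}|s|^{-p_F}|f'(s)|\dd s<\infty$.
\item[\hyp{L1}] $\displaystyle\bar\mu:=\sup_{s\ge1}\mu(s)<\infty$.
\item[\hyp{L2}] $n\ge3$ and $\displaystyle\sup_{\eps>0}\ \eps^r\int_{\{\mu>\eps\}}\frac{\mathrm{d}s}{s}<\infty$.
\end{itemize}
Condition \hyp{L2} says that $\mu$ lies in weak $L^r(\mathrm{d}s/s)$. It holds if $L(s)=O(s^{2/n}(\log s)^{-(1-2/n)})$.

Let $g(s)=\max\{|f'(s)|,|f'(-s)|\}$ at those $s\ge1$ where both derivatives exist, and $g(s)=0$ at all other $s\ge0$. Then $g\le L$. Define
\[
\Gamma(s)=\int_0^s g(a)\frac{\mathrm{d}a}{a},\qquad \lambda(s)=L(1)+\Gamma(s),\qquad I_f=\int_1^\infty a^{-p_F}g(a)\dd a .
\]
Thus \hyp{V} means that $I_f<\infty$. Integration of $f'$ and Fubini's theorem give
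\begin{equation}\label{basic}
|f(s)|\le\lambda(|s|)\,|s|,\qquad \int_0^\infty\Gamma(Kt^{-n/2})\dd t=I_fK^{2/n}\quad(K>0).
\end{equation}

\begin{lemma}\label{lem:hyp}
\textup{(a)} \hyp{V} implies \hyp{I1}, and the two are equivalent under \hyp{M}.

\textup{(b)} \hyp{L2} implies \hyp{L1}. Condition \hyp{I2} implies \hyp{V}, \hyp{L1} and, if $n\ge3$, $\mu\in L^r(\mathrm{d}s/s)$ and hence \hyp{L2}.
\end{lemma}
\begin{proof}
(a) The first claim follows from \eqref{basic}, since $\ell\le\lambda$ and \hyp{I1} is equivalent to $\int_0^1\ell(t^{-n/2})\dd t<\infty$. Under \hyp{M} we have $|f'|=f'$, and the converse follows on integrating by parts, because $R^{-p_F}|f(\pm R)|\le\frac2n\int_R^\infty s^{-p_F}\ell(s)\dd s$.

(b) As $L$ is non-decreasing, $\mu\ge\mu(s)/2$ on $[s,2^{n/2}s]$. Hence $\mu$ is bounded under \hyp{L2}, and also under \hyp{I2}, which states that $\mu\in L^1(\mathrm{d}s/s)$. The rest follows from this and $g\le L$.
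\end{proof}

\subsection{Local Existence and Regularity}

For non-decreasing $f$, part (a) below is in \cite{LS}. The device of restarting at a positive time, used in (b), comes from \cite{BC}.

\begin{theorem}[Uniform Existence]\label{thm:exist}
Suppose \hyp{V} holds and $K>0$. Let $b(t)=\lambda(2Kt^{-n/2})$ and choose $T_K\in(0,1]$ with $\int_0^{T_K}b\le\log2$. Let $\|\phi\|_1<K$.
\begin{itemize}
\item[(a)] There is a classical $L^1$-solution on $[0,T_K)$. For two ordered data the solutions may be chosen ordered.
\item[(b)] Every classical $L^1$-solution on $[0,T)$, $T\le T_K$, is an integral solution and satisfies
\[
-2S\phi_-\le u\le2S\phi_+,\qquad |f(u)|\le b(t)|u| .
\]
If $\phi\ge0$ then also $u\ge\frac12S\phi$.
\end{itemize}
\end{theorem}
\begin{proof}
Suppose first that $\phi$ is bounded. By \eqref{basic}, $\pm\exp(\int_0^tb)\,S(t)\phi_\pm$ are a supersolution and a subsolution. So the bounded solution exists on $[0,T_K)$ and lies between $-2S\phi_-$ and $2S\phi_+$.

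For general $\phi$, apply this to the truncations of $\phi$ at the levels $\pm k$. By interior estimates a subsequence of the solutions converges locally uniformly. Their source terms are dominated by $2bS|\phi|\in L^1(Q_{T_K})$, so the limit is an integral solution which is continuous in $L^1$. It is bounded away from $t=0$ and hence classical. Truncation preserves order, and (a) follows.

For (b), apply the first step to the bounded datum $u(s)$ and let $s\to0$. This gives the two-sided bound, hence the bound on $f(u)$, and hence the integral equation. If $\phi\ge0$ then $u\ge0$ and $u_t-\Delta u\ge-bu$, which gives the last claim.
\end{proof}

\begin{proposition}[Regularity]\label{prop:reg}
Suppose \hyp{V} holds and $T<\infty$. An integral solution on $Q_T$ with $f(u)\in L^1(Q_T)$ is a classical $L^1$-solution on $[0,T)$.
\end{proposition}
\begin{proof}
Call $k\ge0$ a kernel on $(t_1,t_2)$ if $\int k(y,s)\dd y\le1$ and $k(y,s)\le\min\{s-t_1,t_2-s\}^{-n/2}$ for $t_1<s<t_2$. Two examples are
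\[
G(y-\xi,s-t_1)\qquad\text{and}\qquad \frac{G(x-y,t_2-s)\,G(y-\xi,s-t_1)}{G(x-\xi,t_2-t_1)} .
\]
Treating separately the times within $|E|^{2/(n+2)}$ of the end-points gives $\iint_Ek\le C|E|^{2/(n+2)}$ for every measurable $E\subset\R^n\times(t_1,t_2)$. By the integral equation, $\iint_E|u|\le C|E|^{2/(n+2)}$ as well, with $C$ now depending on $u$. Hence $E_a=\{|u|>a\}$ satisfies $|E_a|^{2/(n+2)}\le Ca^{-2/n}$.

Let $V=|f(u)/u|$, with $V=0$ where $u=0$. By \eqref{basic}, every kernel satisfies
\[
\iint kV\le L(1)(t_2-t_1)+C\int_1^\infty\big|E_a\cap\{t_1<s<t_2\}\big|^{2/(n+2)}g(a)\frac{\mathrm{d}a}{a}.
\]
By \hyp{V} and dominated convergence there is $\tau>0$ such that this is at most $1/2$ whenever $t_2-t_1\le\tau$. The two examples then give, on $Q_\tau$,
\[
\|V\D H\|_{L^1(Q_\tau)}\le\tfrac12\|H\|_{L^1(Q_\tau)},\qquad \D[VS|\phi|]\le\tfrac12S|\phi| .
\]
Iterating $|u|\le S|\phi|+\D[V|u|]$ yields $|u|\le2S|\phi|+\D(V\D)^m|f(u)|$, and the last term tends to zero in $L^1(Q_\tau)$ as $m\to\infty$. So $|u|\le2S|\phi|$ on $Q_\tau$. Since $u\in C([0,T],L^1)$, the argument can be started at any time. Thus $u\in L^\infty_{\rm loc}((0,T),L^\infty)$, and $u$ is classical.
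\end{proof}

\subsection{Uniqueness}

We begin with a bound on the time that a curve spends in a given set of levels.

\begin{lemma}\label{lem:occ}
Let $0\le\gamma\le g$ be a Borel function and $\Gamma_\gamma(s)=\int_0^s\gamma(a)\dd a/a$. Let $0\le t_1<t_2$, $y\in C^1(0,t_2)$ and $W(t)=t^{n/2}y(t)$, and suppose $|W|\le\kappa$. Then
\[
\frac n2\int_{t_1}^{t_2}\gamma(|y|)\dd t\le2\int_{t_1/2}^{t_2}\Gamma_\gamma(\kappa t^{-n/2})\dd t+\int_{t_1}^{t_2}\frac{t\,\gamma(|y|)}{|W|}\,|W'|\dd t ,
\]
where the last integrand is zero when $|y|<1$.
\end{lemma}
\begin{proof}
We may assume that $t_1>0$. For a.e.\ $t$,
\[
\frac{\mathrm{d}}{\mathrm{d}t}\big[t\,\Gamma_\gamma(|y|)\big]=\Gamma_\gamma(|y|)+\gamma(|y|)\Big(\frac{tW'}{W}-\frac n2\Big).
\]
Integrate, discard the boundary term at $t_2$, and use $t_1\Gamma_\gamma(|y(t_1)|)\le2\int_{t_1/2}^{t_1}\Gamma_\gamma(\kappa t^{-n/2})\dd t$.
\end{proof}

Until the end of the proof of Proposition~\ref{prop:stab} we assume \hyp{V} and \hyp{L1}. We let $u$ and $v$ be classical $L^1$-solutions on $[0,T)$, $T\le T_K$, whose data $\phi$ and $\psi$ have norm less than $K$. For $\theta\in[0,1]$ and $x\in\R^n$ put
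\begin{gather*}
U=U_\theta=\theta u+(1-\theta)v,\qquad \Phi=\theta|\phi|+(1-\theta)|\psi|,\qquad W(z,t)=t^{n/2}U(x+\sqrt t\,z,t),\\
N(\tau)=\int e^{-c_*|x-\xi|^2/\tau}\Phi(\xi)\dd\xi,\qquad \kappa=\sup_{x}\int e^{-c_*|x-\xi|^2/T}(|\phi|+|\psi|)(\xi)\dd\xi .
\end{gather*}
The constant $c_*=c_*(n)\in(0,1/8]$ is fixed in the next lemma. By Theorem~\ref{thm:exist}, $U=SU(0)+\D F$ with
\begin{equation}\label{UF}
|U|\le2S\Phi,\qquad |F|\le2b(t)S\Phi,\qquad |W|\le\kappa .
\end{equation}
Also $N(\tau)\le\kappa$ for $\tau\le T$. Splitting $|\phi|+|\psi|$ into a bounded part and a part small in $L^1$ shows that $\kappa\to0$ as $T\to0$.

The next lemma says that $W$ has bounded variation in time, on average in $z$.

\begin{lemma}\label{lem:var}
Let $\alpha=(n+1)^{-2}$. There are $c_*\in(0,1/8]$ and $C$, depending only on $n$, such that
\[
\int_0^\tau\!\!\int e^{-\alpha|z|^2}|W_t(z,t)|\dd z\dd t\le CN(\tau),\qquad 0<\tau\le T .
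\]
\end{lemma}
\begin{proof}
Take $x=0$ and let $Y=t\partial_t+\frac12y\cdot\nabla_y+\frac n2$. The left side equals
\[
\int_0^\tau\!\!\int e^{-\alpha|y|^2/t}|YU|\dd y\,\frac{\mathrm{d}t}{t}.
\]
On each interval $[\sigma,2\sigma]$, where $\sigma=2^{-i}\tau$ and $i\ge1$, write $U=U^{(1)}+U^{(2)}$ with $U^{(2)}=\D[F\one_{\{s>\sigma/2\}}]$.

The function $U^{(1)}$ is a superposition of the kernels $G(y-\xi,t-s)$ with $0\le s\le t/2$. By self-similarity, $Y$ applied to such a kernel gives $sG_t+\frac12\xi\cdot\nabla G$. Hence for some $c=c(n)>0$,
\[
\int e^{-\alpha|y|^2/t}\,|YG(y-\xi,t-s)|\dd y\le C\Big(\frac st+\frac{|\xi|}{\sqrt t}\Big)e^{-2c|\xi|^2/t}.
\]
The integral of the right side over $(2s,\tau)$ against $\mathrm{d}t/t$ is at most $Ce^{-c|\xi|^2/\tau}$. So the terms $U^{(1)}$ together contribute at most
\[
C\int e^{-c|\xi|^2/\tau}\Big(\Phi(\xi)+\int_0^\tau b(s)\,S(s)\Phi(\xi)\dd s\Big)\dd\xi\le CN(\tau),
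\]
provided that $c_*$ is small.

For $U^{(2)}$, rescale to $\sigma=1$ and let $\hat b$ denote the original value of $\sigma b(\sigma/2)$. By \eqref{UF}, for any $y_0\in\R^n$,
\[
|F|+|U^{(2)}|\le C\hat b\,S(4)\Phi(y_0)\quad\text{on }\{|y-y_0|<2\}\times(\tfrac12,2).
\]
The interior $W^{2,1}_2$ estimate gives
\[
\int_1^2\!\!\int_{|y-y_0|<1}|YU^{(2)}|\dd y\dd t\le C\hat b\,(1+|y_0|)\,S(4)\Phi(y_0).
\]
Multiply by $e^{-\alpha|y_0|^2/4}$ and integrate in $y_0$. If $c_*$ is small, this shows that in the original variables $U^{(2)}$ contributes at most $C\sigma b(\sigma/2)N(\sigma)$. As $b$ is non-increasing, $\sum_\sigma\sigma b(\sigma/2)\le4\int_0^\tau b\le4$, and the lemma follows.
\end{proof}

For $V\ge0$ on $Q_T$ we use the Kato norm
\[
[V]=\sup_{x\in\R^n,\ 0\le s<T}\int_s^T\!\!\int G(x-y,t-s)V(y,t)\dd y\dd t .
\]
When $n\ge3$ we also need a decomposition into levels. For $j\ge0$ and $0<A\le1$ let
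\[
g_j=g\one_{[2^j,2^{j+1})},\qquad \mu_j=2^{-2j/n}L(2^{j+1}),\qquad t_j=(A2^{-j}\mu_j^r)^{2/n}.
\]

\begin{proposition}\label{prop:kato}
There is $C=C(n,f)$ with the following properties.
\begin{itemize}
\item[(a)] If $n\le2$, or if $\phi,\psi\ge0$, then $[g(|U|)]\le C\kappa^{2/n}$.
\item[(b)] If $n\ge3$, then $\big[\sum_jg_j(|U|)\one_{\{t>t_j\}}\big]\le C\kappa^{2/n}+CA^{2/n-1}\kappa$.
\end{itemize}
\end{proposition}
\begin{proof}
By \hyp{L1},
\begin{equation}\label{gW}
t\,g(|U|)\le\bar\mu|W|^{2/n}\le\bar\mu\kappa^{2/n}.
\end{equation}
Let $0\le V\le g(|U|)$. In the definition of $[V]$, the times $t\le2s$ contribute at most $\bar\mu\kappa^{2/n}$, while $G(\cdot,t-s)\le2^{n/2}G(\cdot,t)$ for $t\ge2s$. It therefore suffices to bound, uniformly in $x$,
\[
X=\int G(z,1)\int_0^TV(x+\sqrt t\,z,t)\dd t\dd z .
\]
We apply Lemma~\ref{lem:occ} to $y(t)=U(x+\sqrt t\,z,t)$ for each $z$.

\emph{The case $n\le2$.} Take $\gamma=g$ and $t_1=0$. By \eqref{gW}, $tg(|U|)/|W|\le\bar\mu\kappa^{2/n-1}$. So \eqref{basic} and Lemma~\ref{lem:var} give $X\le C\kappa^{2/n}$.

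\emph{Part (b).} For each $j$ with $t_j<T$, apply Lemma~\ref{lem:occ} with $\gamma=g_j$ on $(t_j,T)$. Where $g_j(|U|)\ne0$ and $t>t_j$ we have $|W|\ge2^jt^{n/2}\ge A\mu_j^r$. Since $r(2/n-1)=-1$,
\[
\frac{t\,g_j(|U|)}{|W|}\le\mu_j(2^jt^{n/2})^{2/n-1}\le A^{2/n-1}.
\]
At each point at most one $g_j(|U|)$ is non-zero, and $\sum_j\Gamma_{g_j}=\Gamma$. Summing over $j$ and using \eqref{basic} and Lemma~\ref{lem:var} proves (b).

\emph{The case $n\ge3$ and $\phi,\psi\ge0$.} We may assume that $\Phi\not\equiv0$. We have $U\ge\frac12S\Phi$ and $|z-z'|^2\le(1+\frac2n)|z|^2+(1+\frac n2)|z'|^2$. With $q=(n+2)/(8c_*)$ it follows that $W(z,t)\ge C^{-1}e^{-(1+2/n)|z|^2/4}N(t/q)$, and so
\begin{equation}\label{low}
G(z,1)\,W(z,t)^{2/n-1}\le Ce^{-\alpha|z|^2}N(t/q)^{2/n-1}.
\end{equation}
For $k\ge0$ let $\tau_k=q^{-k}T$ and $N_k=N(\tau_k)$. Let $X_k$ be the part of $X$ coming from $\tau_{k+1}<t<\tau_k$, and let $D_k$ be the left side of the estimate in Lemma~\ref{lem:var} with $\tau=\tau_k$. Both $N_k$ and $D_k$ are non-increasing in $k$, and $D_k\le CN_k$.

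We have two bounds for $X_k$. First, $\int G(z,1)W\dd z\le2t^{n/2}S(2t)\Phi(x)\le CN(t)$. Hence \eqref{gW} and Jensen's inequality give
\begin{equation}\label{X1}
X_k\le CN_k^{2/n}.
\end{equation}
Secondly, Lemma~\ref{lem:occ} on $(\tau_{k+1},\tau_k)$, together with \eqref{gW} and \eqref{low}, gives
\begin{equation}\label{X2}
X_k\le Ce_k+CN_{k+2}^{2/n-1}(D_k-D_{k+1}),\qquad e_k=\int_{\tau_{k+1}/2}^{\tau_k}\Gamma(\kappa t^{-n/2})\dd t .
\end{equation}
If $N_k>2N_{k+2}$, then \eqref{X1} yields $X_k\le C(N_k^{2/n}-N_{k+2}^{2/n})$. Otherwise $D_k\le CN_{k+2}$, and \eqref{X2} and the concavity of $s^{2/n}$ yield $X_k\le Ce_k+C(D_k^{2/n}-D_{k+1}^{2/n})$. The differences telescope and $\sum e_k\le2I_f\kappa^{2/n}$. Thus $X\le C\kappa^{2/n}$.
\end{proof}

\begin{proposition}\label{prop:stab}
Let $0<\vartheta<1$ and write $w=u-v$ and $\delta=\|\phi-\psi\|_1$. There are $\kappa_0,C>0$, depending only on $n,f,K,\vartheta$, such that if $\kappa\le\kappa_0$ then for $0<t<T$,
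\[
\|w(t)\|_1+t^{n/2}\|w(t)\|_\infty\le
\begin{cases}
C\delta&\text{if $n\le2$, or $\phi,\psi\ge0$, or $n\ge3$ and $\mu\in L^r(\mathrm{d}s/s)$},\\
C\delta^\vartheta&\text{if \hyp{L2} holds}.
\end{cases}
\]
\end{proposition}
\begin{proof}
We take $\kappa_0\le1$ and start from
\begin{equation}\label{diff}
|f(u)-f(v)|\le\Big(L(1)+\int_0^1g(|U_\theta|)\dd\theta\Big)|w| .
\end{equation}
By \eqref{gW} the bracket is at most $C/t$ on $(t/2,t)$, so $|w(t)|\le CS(t/2)|w(t/2)|$. It is therefore enough to estimate $\|w(t)\|_1$.

Suppose that $|f(u)-f(v)|\le(\beta(t)+V)|w|+H$, with $\beta,V,H\ge0$ and $[V]\le1/2$. Let $J(t)=\delta+\|f(u)-f(v)\|_{L^1(Q_t)}$, which is finite. From $|w|\le S|\phi-\psi|+\D|f(u)-f(v)|$ we get $\|w(t)\|_1\le J(t)$ and $\iint_{Q_t}V|w|\le J(t)/2$. Hence $J(t)\le\delta+\|H\|_{L^1(Q_T)}+\int_0^t\beta J+J(t)/2$. Gronwall's inequality gives
\begin{equation}\label{gron}
\|w(t)\|_1\le2\big(\delta+\|H\|_{L^1(Q_T)}\big)\exp\Big(2\int_0^T\beta\Big).
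\end{equation}
If $n\le2$ or $\phi,\psi\ge0$, this applies with $\beta=L(1)$ and $H=0$, by Proposition~\ref{prop:kato}(a).

Now assume \hyp{L2} and let $0<\eps\le1$. We split $g(|U_\theta|)=\sum_jg_j(|U_\theta|)$ in \eqref{diff} into three parts.

The terms with $t>t_j$, averaged in $\theta$, form $V$. Once $A$ is fixed, Proposition~\ref{prop:kato}(b) gives $[V]\le1/2$ for small $\kappa_0$.

The terms with $t\le t_j$ and $\mu_j^r>\eps$, together with $L(1)$, are bounded by
\[
\beta(t)=L(1)+\sum_{\mu_j^r>\eps}L(2^{j+1})\one_{\{t\le t_j\}},\qquad\text{where}\quad \int_0^T\beta\le L(1)+A^{2/n}\sum_{\mu_j^r>\eps}\mu_j^r .
\]
Since $\mu_j\le2^{4/n}\mu$ on $[2^{j+1},2^{j+2}]$, \hyp{L2} gives $\#\{j:\mu_j^r>a\}\le C/a$ for all $a>0$. So the last sum is at most $C_*(1+\log(1/\eps))$, with $C_*=C_*(n,f)$.

The remaining terms have $t\le t_j$ and $\mu_j^r\le\eps$, so they vanish unless $|U_\theta|\le2\eps t^{-n/2}$. Their contribution to \eqref{diff} is at most
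\[
\Big|\int_v^ug(|s|)\one_{\{|s|\le2\eps t^{-n/2}\}}\dd s\Big|\le(|u|+|v|)\,\Gamma(2\eps t^{-n/2})=:H .
\]
By \eqref{basic}, $\|H\|_{L^1(Q_T)}\le C\eps^{2/n}$.

Choose $A$ with $nC_*A^{2/n}\le1-\vartheta$. Then \eqref{gron} reads
\[
\|w(t)\|_1\le C(\delta+\eps^{2/n})\,\eps^{-2(1-\vartheta)/n}.
\]
Take $\eps=(\delta/2K)^{n/2}$, or let $\eps\to0$ if $\delta=0$. Finally, if $\mu\in L^r(\mathrm{d}s/s)$ then $\sum_j\mu_j^r<\infty$, and letting $\eps\to0$ in \eqref{gron} gives the Lipschitz bound.
\end{proof}

By Lemma~\ref{lem:hyp}, the following result contains the uniqueness theorem of \cite{LS}.

\begin{theorem}[Uniqueness]\label{thm:unique}
Suppose $f$ satisfies \hyp{V}, which for non-decreasing $f$ is just \hyp{I1}, and \hyp{L1}. Let $\phi\in L^1$ and assume one of the following:
\[
\textup{(i) } n\le2;\qquad\textup{(ii) }\phi\ge0;\qquad\textup{(iii) }\hyp{L2}\text{ holds}.
\]
Then \eqref{eq} has a local classical $L^1$-solution, and any two such solutions agree on their common interval. Uniqueness also holds among integral solutions with $f(u)\in L^1(Q_T)$.
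\end{theorem}
\begin{proof}
Existence is Theorem~\ref{thm:exist}. Since $\kappa\to0$ as $T\to0$, Proposition~\ref{prop:stab} with $\psi=\phi$ shows that two solutions agree for small times. They continue to agree by uniqueness of bounded solutions. The last claim follows from Proposition~\ref{prop:reg}.
\end{proof}

\subsection{Continuous Dependence and Comparison}

\begin{theorem}\label{thm:cd}
Assume \hyp{V} and \hyp{L1}. Let $\mathcal X=L^1$ if $n\le2$ or \hyp{L2} holds, and $\mathcal X=L^1_+$ otherwise.
\begin{itemize}
\item[(a)] (Maximal Solution.) Each $\phi\in\mathcal X$ has a unique maximal classical $L^1$-solution $u(t;\phi)$ on an interval $[0,T_{\max})$. If $T_{\max}<\infty$ then $\|u(t;\phi)\|_1\to\infty$ as $t\to T_{\max}$.
\item[(b)] (Continuous Dependence.) For $\phi_0\in\mathcal X$ and $0<\vartheta<1$ there are $T,C>0$ and a neighbourhood of $\phi_0$ in $\mathcal X$ on which, for $0<t<T$,
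\[
\|u(t;\phi)-u(t;\psi)\|_1+t^{n/2}\|u(t;\phi)-u(t;\psi)\|_\infty\le C\|\phi-\psi\|_1^\vartheta .
\]
The estimate holds with $\vartheta=1$ if $n\le2$, if $\phi,\psi\ge0$, or if $n\ge3$ and $\mu\in L^r(\mathrm{d}s/s)$.
\item[(c)] (Comparison.) If $\phi\le\psi$ in $\mathcal X$, then $u(t;\phi)\le u(t;\psi)$ as long as both exist.
\end{itemize}
\end{theorem}
\begin{proof}
Part (a) follows from uniqueness, because $T_K$ depends on the datum only through $K$. Part (b) is Proposition~\ref{prop:stab}, since $\kappa\le\kappa_0$ when $T$ is small and $\phi,\psi$ are close to $\phi_0$. For (c), Theorem~\ref{thm:exist}(a) and uniqueness give the ordering for small times, and comparison for bounded solutions propagates it.
\end{proof}

\section{Non-uniqueness}

In both constructions the second solution comes from the following lemma.

\begin{lemma}\label{lem:second}
Assume \hyp{M} and \hyp{I1}, and let $u$ be a classical $L^1$-solution on $[0,T)$. Let $0\le d\in L^1(Q_T)$ satisfy $\iint_{Q_t}d>0$ for all $t>0$, and
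\begin{equation}\label{ign}
f(u)+d\le\min\{f(u+\D d),\,f(2u)\}\quad\text{wherever }d>0 .
\end{equation}
Then on a short time interval there is a classical $L^1$-solution $\bar u$, with the same datum $\phi$, such that $u<\bar u\le4S|\phi|$ a.e.
\end{lemma}
\begin{proof}
Let $\bar w=4S|\phi|$. For small times we have $|u|\le\bar w/2$ and, by \eqref{basic}, $S\phi+\D f(\bar w)\le\bar w$. Put $v_0=u+\D d=S\phi+\D[f(u)+d]$. By \eqref{ign} and monotonicity, $f(u)+d\le\min\{f(v_0),f(\bar w)\}$ everywhere. Hence $v_0\le\bar w$ and $v_0\le S\phi+\D f(v_0)$.

The iterates $v_{i+1}=S\phi+\D f(v_i)$ therefore increase and satisfy $|v_i|\le\bar w$. By dominated convergence their limit $\bar u$ is an integral solution with integrable source. It is classical by Proposition~\ref{prop:reg}, and $\bar u\ge u+\D d>u$ a.e.
\end{proof}

\subsection{Non-negative Data}

In this subsection $c$ and $C$ denote positive constants depending only on $n$. Fix $\zeta\in C_c^\infty(B_{3/4})$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_{1/2}$. For $0\le\nu\le1$ let
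\[
\psi_\nu(x)=\zeta(x)\big(1-|x|^4-\tfrac12\nu x_1^2\big).
\]
Then $0\le\psi_\nu\le\psi_0\le1$ and $\psi_\nu\ge13/16$ on $B_{1/2}$. These functions are uniformly Lipschitz, so there is $t_0\in(0,1]$ such that $S\psi_\nu\ge3/4$ on $B_{1/2}\times(0,t_0)$ for all $\nu$.

We first show that a small constant source makes such a profile peak at a positive time. Near the peak, a slight increase of the source is enough to hold the solution above the peak value.

\begin{lemma}\label{lem:touch}
There are $\delta,j_0,c_1,c_2\in(0,1/4]$, depending only on $n$, with the following property. Let $0<j\le j_0$, $0<\eps\le1$, $\theta=c_1\eps^2j$ and $\psi=\psi_{j-\theta}$. Let $B_1\subset\mathcal O\subset\R^n$, and let $u$ be continuous on $\mathcal O\times(0,\infty)$ with $S\psi\le u\le S\psi+\delta$. Suppose that $u_t-\Delta u=j$ on $B_{1/2}\times(0,t_0)$ and that $u(t)\to\psi$ in $L^1(B_{1/2})$ as $t\to0$.

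Then $s_*=\sup u$ is attained in $\overline B_{1/4}\times[c_2\theta,t_0/2]$. Moreover there is a compact set $P\subset B_{1/2}\times[c_2\theta,t_0)$ with $|P|\ge c\,\eps\theta^{1+n/2}$ such that
\[
u+\eps j\,\D\one_P\ge s_*\quad\text{on }P .
\]
\end{lemma}
\begin{proof}
The polynomial $\Pi=|x|^4+4(n+2)|x|^2t+4n(n+2)t^2$ solves the heat equation. Write
\[
u=1+\theta t-\tfrac12(j-\theta)x_1^2-\Pi+E .
\]
On $B_{1/2}\times(0,t_0)$ the function $E$ solves the heat equation, is bounded by $C$ and has zero initial value. Its extension by zero to $t<0$ is still a solution. So interior estimates give
\[
|E|\le Ct^3,\qquad |E_t|+|D^2E|\le Ct\qquad\text{on }B_{1/4}\times(0,t_0/2].
\]
Choose $\rho=\rho(n)$ so that $Z=\overline B_\rho\times[0,\rho^2]$ lies in $B_{1/4}\times[0,t_0/2]$ and $|E|\le\Pi/2$ on $Z$. The function $S\psi_0$ is continuous on $\R^n\times[0,\infty)$, vanishes at infinity, and is less than $1$ except at the origin. We can therefore fix $\delta$ so that $S\psi_0+\delta\le1$ outside $Z$. Thus $u\le1$ outside $Z$.

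On $Z$ we have $u\le1+\theta t-\Pi/2$ and $u(0,t)\ge1+\theta t-Ct^2$. For small $j_0$ it follows that $s_*\ge1+c_2\theta^2$, and that $s_*$ is attained at a point $(x^*,t^*)\in Z$ with
\[
c_2\theta^2+\tfrac12\big(|x^*|^4+(t^*)^2\big)\le\theta t^* .
\]
Hence $c_2\theta\le t^*\le2\theta$ and $|x^*|^2\le2\theta$.

For small $j_0$ the cylinder $\overline B_{3\sqrt\theta}\times(0,3\theta]$ lies in $Z$, and on it $|u_t|+|D^2u+(j-\theta)e_1\otimes e_1|\le C\theta$. As $\nabla u(x^*,t^*)=0$, Taylor's theorem gives $C_1=C_1(n)\ge2$ such that
\[
u\ge s_*-\tfrac12j(x_1-x_1^*)^2-C_1\theta(t-t^*)\quad\text{on }\Sigma=\{|x-x^*|^2\le t-t^*\le\theta\}.
\]
For $0<\omega\le1$ let $P=\Sigma\cap\{|x_1-x_1^*|\le\omega\sqrt{t-t^*}\}$. Its section at time $s$ has measure at least $c\,\omega(s-t^*)^{n/2}$. Integrating the heat kernel over $\frac14(t-t^*)<s-t^*<\frac12(t-t^*)$ gives $\D\one_P\ge c_0\omega(t-t^*)$ on $P$, with $c_0=c_0(n)\le1$. Take $\omega=c_0\eps$. Then on $P$,
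\[
u+\eps j\,\D\one_P\ge s_*+\big(\tfrac12c_0^2\eps^2j-C_1\theta\big)(t-t^*),
\]
and the choice $c_1=c_0^2/(2C_1)$ completes the proof.
\end{proof}

\begin{theorem}[Non-uniqueness in $L^1_+$]\label{thm:non}
Let $n\ge1$. There exist $f\in C^\infty(\R)$ satisfying \hyp{M} and \hyp{I1}, and $\phi\in L^1_+$, for which \eqref{eq} has two positive local classical $L^1$-solutions $u<\bar u$. Either of the following can be arranged in addition.
\begin{itemize}
\item[(a)] $L\le\Lambda$, where $\Lambda\colon[0,\infty)\to[0,\infty)$ is any given non-decreasing function with
\[
\limsup_{s\to\infty}s^{-2/n}\Lambda(s)=\infty .
\]
\item[(b)] $f$ is bounded, $\phi\in L^q$ for every $1\le q<\infty$, and both solutions are continuous in every such $L^q$ up to $t=0$.
\end{itemize}
\end{theorem}
\begin{proof}
\emph{Step 1: the data and a family of source terms.} Let $a_k,R_k,F_k$ $(k\ge1)$ be positive numbers, to be chosen in Step 4. Put
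\[
m_k=a_kR_k^n,\qquad j_k=F_kR_k^2/a_k=F_ka_k^{-p_F}m_k^{2/n},\qquad \eps_k=2^{-k},\qquad\theta_k=c_1\eps_k^2j_k .
\]
For a sufficiently small $\delta_0=\delta_0(n)>0$ we require that
\begin{equation}\label{par}
\begin{gathered}
m_1\le\delta_0,\qquad m_{k+1}\le\delta_0m_k,\qquad \textstyle\sum_kF_ka_k^{-p_F}\le1,\\
a_{k+1}\ge a_k/\delta_0,\qquad F_{k+1}\ge(1+\eps_k)F_k,\qquad R_{k+1}^2\le\delta_0\theta_kR_k^2 .
\end{gathered}
\end{equation}
In particular $j_k\le j_0$. Let $x^k=4R_ke_1$ and
\[
\phi(x)=\sum_ka_k\,\psi_{j_k-\theta_k}\Big(\frac{x-x^k}{R_k}\Big),\qquad h=S\phi .
\]
The summands have disjoint supports and $\|\phi\|_1\le C\delta_0$. Let $a_kh_k$ be the heat flow of the $k$th summand. The summands with $i>k$ are supported in $B_{R_k/2}$, where $G(x-\cdot,t)\le CR_k^{-n}$ if $|x|\ge R_k$. So for $|x|\ge R_k$ and all $t>0$,
\begin{equation}\label{hk}
a_kh_k\le h\le a_kh_k+\sum_{i<k}a_i+CR_k^{-n}\sum_{i>k}m_i\le a_k(h_k+C\delta_0).
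\end{equation}

Fix a smooth $\chi$ with $\chi=0$ on $(-\infty,0]$, $\chi=1$ on $[1,\infty)$ and $0\le\chi'\le2$. Let $\eta_k\in(0,1/4]$ be numbers depending only on $n$, $k$ and the sequences $(j_i)$ and $(m_i)$. They are specified in \eqref{seed} below. For a sequence $\mathbf s=(s_k)$ with $\frac34a_k\le s_k\le\frac54a_k$, and with $F_0=0$, define
\[
f_{\mathbf s}(s)=\sum_k\big(F_k-(1+\eps_{k-1})F_{k-1}\big)\chi\Big(\frac{4s}{a_k}-1\Big)+\sum_k\eps_kF_k\,\chi\Big(\frac{s-s_k}{\eta_ka_k}\Big).
\]
This function is smooth and non-decreasing, and vanishes for $s\le a_1/4$. It satisfies
\begin{equation}\label{stairs}
f_{\mathbf s}=F_k\ \text{ on }[\tfrac12a_k,s_k],\qquad f_{\mathbf s}=(1+\eps_k)F_k\ \text{ on }[s_k+\eta_ka_k,\tfrac14a_{k+1}].
\end{equation}
For $s\ge0$ we have $f_{\mathbf s}(s)\le s\,\ell_*(s)$, where $\ell_*(s)=8\sum_{a_k\le4s}F_k/a_k$. By \eqref{par},
\begin{equation}\label{lstar}
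\int_0^\infty\ell_*(Kt^{-n/2})\dd t\le8(4K)^{2/n}\qquad(K>0).
\end{equation}
In particular $f_{\mathbf s}$ satisfies \hyp{I1}.

\emph{Step 2: a solution which touches every threshold.} Let $\tilde f_{\mathbf s}(x,s)$ be obtained from $f_{\mathbf s}(s)$ by multiplying the $k$th term of the second sum by $\one_{B_{R_k}}(x)$, for each $k$. Give $C(\R^n\times(0,\infty))$ the topology of locally uniform convergence, and consider its closed convex subset
\[
\mathcal C=\{u:\ h\le u\le(1+\delta/4)h\}.
\]
By \eqref{hk}, every $u\in\mathcal C$ satisfies $a_kh_k\le u\le a_k(h_k+\delta)$ for $|x|\ge R_k$. So the numbers
\[
s_k[u]=\max\big\{u(x^k+R_kx,R_k^2t):\ |x|\le\tfrac14,\ c_2\theta_k\le t\le\tfrac12t_0\big\}
\]
lie in $[\frac34a_k,\frac54a_k]$, and they depend continuously on $u$.

Let $\Psi(u)=h+\D[\tilde f_{\mathbf s[u]}(x,u)]$. The source here lies between $0$ and $2\ell_*(2\|\phi\|_1t^{-n/2})h$. By \eqref{lstar}, $h\le\Psi(u)\le(1+C\delta_0^{2/n})h$, so $\Psi$ maps $\mathcal C$ into itself. Its range is relatively compact by interior H\"older estimates, and it is continuous by dominated convergence. The Schauder--Tychonoff theorem gives a fixed point $u$. Put $\mathbf s=\mathbf s[u]$ and $f=f_{\mathbf s}$.

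Consider $u(x^k+R_kx,R_k^2t)/a_k$ on $\mathcal O=\{|x+4e_1|\ge1\}$. On $B_{1/2}\times(0,t_0)$ its values lie in $[\frac34,\frac54]$. There the $k$th cut-off vanishes and the earlier ones equal $1$, so the unscaled source equals $F_k$. Thus Lemma~\ref{lem:touch} applies with $j=j_k$ and $\eps=\eps_k$. It shows that $u\le s_k$ whenever $|x|\ge R_k$. The cut-offs therefore have no effect, that is, $\tilde f_{\mathbf s}(x,u)=f(u)$. By Proposition~\ref{prop:reg}, $u$ is a positive classical $L^1$-solution of \eqref{eq}.

\emph{Step 3: a second solution.} In the original variables, Lemma~\ref{lem:touch} provides disjoint sets $P_k\subset B_{5R_k}\times[c_2\theta_kR_k^2,R_k^2]$ with $|P_k|\ge c\,\eps_k\theta_k^{1+n/2}R_k^{n+2}$, on which
\[
\tfrac34a_k\le u\le s_k\le u+\eps_kF_k\,\D\one_{P_k}.
\]
By \eqref{par}, the heat kernel from a point of $P_{k+1}$ to a point of $P_k$ is at least $cR_k^{-n}e^{-C/\theta_k}$. Since $F_{k+1}R_{k+1}^{n+2}=j_{k+1}m_{k+1}$, on $P_k$ we have
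\begin{equation}\label{seed}
\eps_{k+1}F_{k+1}\,\D\one_{P_{k+1}}\ge a_k\cdot c\,e^{-C/\theta_k}\,\eps_{k+1}^2\,\theta_{k+1}^{1+n/2}\,j_{k+1}\frac{m_{k+1}}{m_k}.
\end{equation}
We take $\eta_k$ to be the smaller of $1/4$ and the factor multiplying $a_k$ here. It has the dependence stated in Step 1.

Let $d=\sum_k\eps_kF_k\one_{P_k}$, which is integrable. On $P_k$ both $u+\D d$ and $2u$ are at least $s_k+\eta_ka_k$, while $f(u)+d=(1+\eps_k)F_k$. So \eqref{ign} holds by \eqref{stairs}, and Lemma~\ref{lem:second} gives $\bar u$. The strict inequality $u<\bar u$ holds everywhere by the strong maximum principle.

\emph{Step 4: choice of the parameters.} For (a), take $m_k=\delta_0^k$ and $F_k=2^{-k}a_k^{p_F}$. Then $j_k=2^{-k}m_k^{2/n}$, and so $\theta_k$ and $\eta_k$ do not depend on the sequence $(a_i)$. We have $f'\le2\eta_k^{-1}a_k^{2/n}$ on $[a_k/4,2a_k]$, and $f'=0$ outside these intervals. By the assumption on $\Lambda$, we can choose the $a_k$ successively so large that \eqref{par} holds and $\Lambda(a_k/4)\ge2\eta_k^{-1}a_k^{2/n}$. Then $L\le\Lambda$.

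For (b), take $a_k=\delta_0^{-k}$ and $F_k=\prod_{i<k}(1+\eps_i)<3$. Choose the $R_k\le e^{-k^2}$ successively so small that \eqref{par} holds. Then $0\le f\le3$ and $\|\phi\|_q^q\le C\sum a_k^qR_k^n<\infty$. Both solutions are at most $4S\phi$, and $f(s)\le Cs$ for $s\ge0$. So the integral equation gives their continuity in $L^q$.
\end{proof}

\subsection{Sign-changing Data}

When the data may change sign, the solution can be made almost constant on a nested sequence of parabolic cylinders. A perturbation then grows by a factor of about $1+\mathrm{const}/k$ on the $k$th cylinder, and the product of these factors diverges.

\begin{theorem}[Non-uniqueness in $L^1$]\label{thm:signed}
Let $n\ge3$. There exist $f\in C^\infty(\R)$ satisfying \hyp{M}, \hyp{I1} and
\begin{equation}\label{loglog}
L(s)\le s^{2/n}(\log s)^{-(1-2/n)}(\log\log s)^3\quad\text{for all large }s,
\end{equation}
and $\phi\in L^1$, for which \eqref{eq} has two local classical $L^1$-solutions $u<\bar u$.
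\end{theorem}
\begin{proof}
\emph{Step 1: the source term.} Let $A=A(n)$ be a large constant, fixed in Step 3. All indices run over $k\ge k_0$, where $k_0$ is large and is chosen last. Put
\[
a_k=(k!)^{3n},\quad m_k=\frac1{k\log^2k},\quad R_k=\Big(\frac{m_k}{a_k}\Big)^{1/n},\quad \tau_k=\frac{R_k^2}{200\log k},\quad\Lambda_k=\frac A{k\tau_k}.
\]
Then $R_{k+1}\le k^{-3}R_k$. Choose smooth functions $f_k$ which vanish near $-\infty$ and satisfy $0\le f_k'\le\Lambda_k$, with
\[
f_k'(s)=\Lambda_k\ \text{ if }|s-a_k|\le k^{-2}a_k,\qquad f_k'(s)=0\ \text{ if }|s-a_k|\ge2k^{-2}a_k .
\]
Let $f=\sum f_k$. We have $0\le f_k\le J_k:=4k^{-2}a_k\Lambda_k$ and $J_kR_k^2=o(k^{-2}a_k)$. Since $\log a_k\sim3nk\log k$,
\[
a_k^{-2/n}\Lambda_k=200A\,k^{-(1-2/n)}(\log k)^{1+4/n}\le C(\log a_k)^{-(1-2/n)}(\log\log a_k)^{2+2/n}.
\]
As $2+2/n<3$, this gives \eqref{loglog}. It also gives $\sum J_ka_k^{-p_F}<\infty$, so that \hyp{V} holds.

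\emph{Step 2: a solution with flat regions.} Let $\psi=\one_{B_1}-(2^n-1)^{-1}\one_{B_2\setminus B_1}$, which has mean zero, and let $h=S\psi$. Fix $D=D(n)\ge2$ so that $|h|\le1/4$ outside $B_D\times(0,D^2)$, and let $Z_k=B_{DR_k}\times(0,D^2R_k^2)$. For $u\in C(\R^n\times(0,\infty))$ define
\begin{gather*}
H_k=f_k(u)\one_{Z_k},\qquad \phi_k=a_k\psi(\cdot/R_k)-\frac{\one_{B_{R_k}}}{|B_{R_k}|}\iint H_k,\\
u_k=S\phi_k+\D H_k,\qquad \Psi(u)=\sum_ku_k .
\end{gather*}
Uniformly in $u$,
\[
|u_k-a_kh(x/R_k,t/R_k^2)|\le CJ_kR_k^2,\qquad\text{and so}\qquad|u_k|\le2a_k .
\]
Moreover, $u_k$ is the heat potential of a measure on $\overline Z_k$ with total mass zero and total variation at most $Cm_k$. Extended by zero to $t\le0$, the kernel $G$ is smooth away from the origin. With $\varrho=|x|+|t|^{1/2}$ it satisfies $|\nabla G|\le C\varrho^{-n-1}$ and $|G_t|\le C\varrho^{-n-2}$. The mean value theorem gives
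\[
|u_k|\le Cm_kR_k\,\varrho^{-n-1}\quad\text{for }\varrho\ge4DR_k .
\]
So the series for $\Psi(u)$ converges locally uniformly, and uniformly in $u$. For $\varrho\ge\sqrt{\tau_k}$ we have
\[
\sum_{i<k}|u_i|\le4k^{-3n}a_k,\qquad\sum_{i>k}|u_i|\le Ck^{-3}(\log k)^{(n+1)/2}a_k .
\]
Therefore
\begin{equation}\label{flat}
|\Psi(u)-a_kh(x/R_k,t/R_k^2)|\le\tfrac14k^{-2}a_k\quad\text{for }\varrho\ge\sqrt{\tau_k}.
\end{equation}

By interior estimates and dominated convergence, $\Psi$ is continuous with relatively compact range. The Schauder--Tychonoff theorem gives a fixed point $u$. By \eqref{flat}, $u\le a_k/2$ outside $Z_k$, so $H_k=f_k(u)$. Since $\sum m_k<\infty$, both $\phi=\sum\phi_k$ and $f(u)=\sum H_k$ are integrable. By Proposition~\ref{prop:reg}, $u$ is a classical $L^1$-solution with datum $\phi$.

Let $\Omega_k=B_{\sqrt{\tau_k}}\times(\tau_k,2\tau_k)$. For $|x|\le1/2$ and $t\le1/(100\log k)$ we have $|h(x,t)-1|\le Ce^{-1/(32t)}\le Ck^{-3}$. So \eqref{flat} gives
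\begin{equation}\label{window}
|u-a_k|\le\tfrac12k^{-2}a_k\quad\text{on }\Omega_k .
\end{equation}

\emph{Step 3: a second solution.} Let $d=\sum d_k\one_{\Omega_k}$, where $d_k|\Omega_k|=k^{-4}-(k+1)^{-4}$. The cylinders $\Omega_i$ with $i>k$ lie in $B_{\sqrt{\tau_k}}\times(0,\tau_k/2)$ and carry total mass $(k+1)^{-4}$. Those with $i<k$ begin after time $2\tau_k$. Hence, with constants depending only on $n$,
\[
d_k\le Ck^{-5}\tau_k^{-1-n/2},\qquad ck^{-4}\tau_k^{-n/2}\le\D d\le Ck^{-4}\tau_k^{-n/2}\quad\text{on }\Omega_k .
\]
The upper bound for $\D d$ is a constant multiple of $k^{-3}(\log k)^{2+n/2}a_k$, and so is at most $\frac12k^{-2}a_k$. By \eqref{window}, on $\Omega_k$ we have $u+\D d\le2u$, and both $u$ and $u+\D d$ lie in the interval where $f'=\Lambda_k$. Thus
\[
f(u+\D d)-f(u)=\Lambda_k\D d\ge cA\,k^{-5}\tau_k^{-1-n/2}\ge d_k
\]
if $A$ is large enough. This proves \eqref{ign}. Lemma~\ref{lem:second} and the strong maximum principle complete the proof.
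\end{proof}

\section{Special Cases}

For non-decreasing source terms the preceding results combine to give sharp criteria.

\begin{corollary}\label{cor:sharp}
For a non-decreasing $\Lambda\colon[0,\infty)\to[0,\infty)$, let $\mathcal F_\Lambda$ be the class of $f$ satisfying \hyp{M}, \hyp{I1} and $L(s)\le\Lambda(s)$ for all large $s$.
\begin{itemize}
\item[(a)] Problem \eqref{eq} is well-posed in $L^1_+$ for every $f\in\mathcal F_\Lambda$ if and only if $\Lambda(s)=O(s^{2/n})$. When $n\le2$ the same holds with $L^1$ in place of $L^1_+$.
\item[(b)] Let $\Lambda(s)=s^{2/n}(\log s)^{-\gamma}$ for large $s$, where $\gamma\in\R$. Then \eqref{eq} is well-posed in $L^1$ for every $f\in\mathcal F_\Lambda$ if and only if $\gamma\ge\max\{0,1-2/n\}$.
\end{itemize}
\end{corollary}
\begin{proof}
Sufficiency follows from Lemma~\ref{lem:hyp} and Theorem~\ref{thm:unique}. Necessity follows from Theorem~\ref{thm:non}(a) and, in (b) with $n\ge3$, from Theorem~\ref{thm:signed}.
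\end{proof}

In \cite{LS}, well-posedness in $L^1_+$ was characterised for convex $f$. Convexity can be replaced by \hyp{L1}.

\begin{corollary}
Suppose $f$ satisfies \hyp{M} and \hyp{L1}. Then \eqref{eq} is well-posed in $L^1_+$ if and only if
\[
\int_1^\infty s^{-p_F}\sup_{0<a\le s}\frac{f(a)}a\dd s<\infty .
\]
\end{corollary}
\begin{proof}
If the integral converges, redefine $f$ to be zero on $(-\infty,0)$ and apply Theorems~\ref{thm:exist} and~\ref{thm:unique}. If it diverges, then by \cite[Theorem 5.1]{LRSV} some $\phi\in L^1_+$ has no local non-negative integral solution, and hence no non-negative classical $L^1$-solution.
\end{proof}

\begin{example}
Let $f$ be odd, with $f'=\sum_{k\ge1}k^{-1}2^{2k/n}\one_{[2^k,2^k+1]}$ on $(0,\infty)$. Then \hyp{M} and \hyp{V} hold, and $\mu(s)$ is comparable to $1/\log s$ for large $s$. So \hyp{I2} fails, but $\mu$ is bounded and, when $n\ge3$, belongs to $L^r(\mathrm{d}s/s)$. By Theorem~\ref{thm:cd}, problem \eqref{eq} is well-posed in $L^1$ in every dimension, with Lipschitz dependence and comparison. This answers negatively the question in \cite[Section 3.1]{LS} of whether \hyp{I2} is necessary.
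\end{example}

\section{Concluding remarks}

The existence condition \hyp{I1} does not by itself give well-posedness. The bound on the Lipschitz modulus that has to be added is now known exactly for non-negative data in all dimensions, and for arbitrary data when $n\le2$. For sign-changing data with $n\ge3$ we have found the exact power of the logarithm, including the end-point. A factor $(\log\log s)^3$ still separates Theorem~\ref{thm:unique} from Theorem~\ref{thm:signed}, and we have not determined the threshold on that finer scale.

The sharpness in Corollary~\ref{cor:sharp} refers to classes of source terms defined by a bound on $L$. We do not claim that \hyp{L1} is necessary for the well-posedness of an individual equation. The counterexamples suggest that a criterion for a single $f$ would have to take account of the height and width of its steep parts as well as their slope.

\end{document}
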